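\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\trel}{T_{\mathrm{rel}}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{The East model at its equilibrium scale:\\
Stokes--Einstein violation and absence of waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
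\maketitle

\begin{abstract}
We study the East model, the basic kinetically constrained model with super-Arrhenius relaxation, as the density $q$ of infections goes to $0$. We prove that the diffusion coefficient $D$ of a tracer and the relaxation time $\trel$ satisfy $D\trel=\Theta(q^{-2})$. Hence, the Stokes--Einstein relation fails by a power of $q$, as suggested by Blondel and Toninelli. This product was only known to lie between a constant times $q^2$ and an unspecified negative power of $q$. We also disprove the conjecture of Aldous and Diaconis that the rescaled model converges to a point process driven by instantaneous waves.

Our main tool is a version of the combinatorial bottleneck of Hartarsky and Mar\^ech\'e which applies to capacities. It compares the relaxation times on lengths $L$ and $2L$ without losing any power of $q$, and gives time scale separation all the way up to the equilibrium length $1/q$.
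\end{abstract}

\section{Introduction and results}

\subsection{The East model}
Kinetically constrained models (KCM) are reversible spin systems with trivial equilibrium measure, whose slow dynamics is meant to reproduce that of a liquid near its glass transition (see \cite{HT} for an introduction). The East model, due to J\"ackle and Eisinger \cite{JE}, is the simplest one whose time scales grow faster than any power of the inverse density of facilitating sites.

A configuration is a set $\eta\subset\bbZ$ of \emph{infected} sites, the other ones being \emph{healthy}. We write $n_x=\one_{\{x\in\eta\}}$. Under the equilibrium measure $\mu$, sites are infected independently with probability $q\in(0,1/2]$. Each site carries a Poisson clock of rate $1$. If the clock of $x$ rings while $x-1$ is infected, a \emph{legal update} takes place: the state of $x$ is resampled according to $\mu$. Other rings have no effect. The process is reversible with respect to $\mu$ and has Dirichlet form
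\[\cD(f)=\sum_{x\in\bbZ}\mu\left(n_{x-1}\var_x(f)\right),\]
where $\var_x$ is the variance with respect to the state of $x$ alone. The \emph{relaxation time} $\trel$ is the least constant such that $\var(f)\le\trel\cD(f)$ for all local functions $f$.

Intervals of sites are denoted by $[a,b]$, $(a,b]$, etc. The \emph{rooted} process on $[1,L]$, or on the positive integers, is obtained by keeping site $0$ infected at all times. We write $\cD_L$ and $T(L)$ for the Dirichlet form and the relaxation time of the rooted process on $[1,L]$. Unless otherwise stated, the constants implicit in $O(\cdot)$ and $\Theta(\cdot)$ are absolute.

\subsection{Time scales}
The slowness of the model has a combinatorial origin: starting from the empty configuration, the root cannot infect a site at distance $L$ unless about $\log_2L$ infections are present at some moment \cite{SE,CDG}. This bottleneck was extended to all supercritical rooted KCM by Mar\^ech\'e \cite{Ma}. Hartarsky and Mar\^ech\'e \cite{HM} then made it work for mesoscopic droplets moving in a fluctuating environment, in order to obtain the lower bounds in the refined universality classification of critical KCM. A bottleneck of the same kind was recently established for plaquette models \cite{BHM}.

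For the East model, Aldous and Diaconis \cite{AD} determined $\log\trel$ up to a constant factor, and Cancrini, Martinelli, Roberto and Toninelli \cite{CMRT} found the constant. Chleboun, Faggionato and Martinelli \cite{CFM14,CFM16} went further and proved, with $\theta=\log_2(1/q)$, that
\begin{equation}
\label{eq:CFM}
\trel=2^{\theta^2/2+\theta\log_2\theta+O(\theta)}.
\end{equation}
They also compared different lengths \cite{CFM14}. If $L$ is of order $q^{-\gamma}$ with $\gamma<1$, then $T(\lambda L)/T(L)$ is at least a negative power of $q$ for a large enough constant $\lambda$, and one may take $\lambda=2$ when $\gamma<1/2$. On the other hand, there is no such separation at the \emph{equilibrium scale} $1/q$, the typical distance between infections.

\subsection{Two questions at the equilibrium scale}
The error term in \eqref{eq:CFM} hides a power of $q$. This is too coarse for the following two questions, in which time is measured in units of $\trel$.

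\paragraph{Tracer diffusion} In an ordinary liquid the diffusion coefficient of a probe is inversely proportional to the relaxation time. The breakdown of this Stokes--Einstein relation is one of the main experimental signatures of supercooled liquids. To model it, Jung, Garrahan and Chandler \cite{JGC} added a tracer $Y_t$ to the stationary East process on $\bbZ$. The tracer starts at $0$ and tries to jump to each of its two neighbours at rate $1$. A jump succeeds if both the departure and the arrival sites are infected, and the tracer does not affect the environment.

Blondel \cite{Bl} proved that $\eps Y_{t/\eps^2}$ converges as $\eps\to0$ to a Brownian motion of variance $2Dt$, where
\begin{equation}
\label{eq:D}
D=\inf_{f\text{ local}}\cE(f),\qquad\cE(f)=\cD(f)+\mu\left(n_0n_1\left(1+f\circ\vartheta-f\right)^2\right),
\end{equation}
and $\vartheta\eta=\eta-1$ is the shift. The simulations of \cite{JGC} indicated a fractional law $D\approx\trel^{-0.73}$. This was refuted in \cite{Bl}, where it was shown that for some constants $C,\alpha>0$
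\begin{equation}
\label{eq:Blondel}
q^2/C\le D\trel\le Cq^{-\alpha}.
\end{equation}
However, \eqref{eq:Blondel} does not say whether $D\trel$ diverges, stays bounded or vanishes. Blondel and Toninelli \cite{BT} suggested that it diverges as a power of $1/q$, the heuristic value of the exponent being $2$.

\paragraph{Scaling limit} Let $(\eta(t))_{t\ge0}$ be the stationary rooted process on the positive integers. Given a time unit $t_q>0$, set
\[X^q_s=\{qx:x\in\eta(st_q)\}\subset(0,\infty).\]
For fixed $s$ this set converges in law to a Poisson point process of intensity $1$. Aldous and Diaconis \cite{AD} (see also the discussion in \cite{CFM14}) conjectured that, when $t_q$ is the relaxation time, $X^q$ converges to a process of the following kind.

\begin{defn}[Wave process]
\label{def:wave}
Let $G$ be a nonzero measure on $(0,\infty)$ with $G([r,\infty))<\infty$ for all $r>0$. A \emph{wave process} with rates $G$ is a stationary Markov process $(X_s)_{s\ge0}$ of subsets of $(0,\infty)$, continuous in probability and with Poisson marginals of intensity $1$, which evolves as follows. Each $x\in X_s\cup\{0\}$ emits waves of length $r$ at rate $G(\mathrm dr)$, and a wave instantly replaces the configuration in $(x,x+r]$ by an independent Poisson sample.
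\end{defn}

The absence of time scale separation at the equilibrium scale, proved in \cite{CFM14}, agrees with this picture. To our knowledge, both questions have remained open.

\subsection{Results}
Our first theorem answers the first question.

\begin{thm}
\label{th:tracer}
As $q\to0$, the diffusion coefficient of the tracer satisfies
\[D=\frac{\Theta(1)}{q^2\trel}.\]
\end{thm}

In other words, the tracer diffuses as fast as a walk making one step of length $1/q$ per relaxation time. For the second question we consider, for $r,s>0$, the event that a gap is crossed in a short time:
\[E_{r,s}=\left\{X:X_0\cap(0,2r]=\varnothing,\ X_s\cap(r,2r]\ne\varnothing\right\}.\]
Convergence of point processes is understood as joint convergence in law of the numbers of points in finitely many bounded intervals at finitely many times.

\begin{thm}
\label{th:waves}
The following hold.
\begin{enumerate}
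\item[(a)] Let $t_q=\trel$ and fix $r>0$. Then, as $s\to0$,
\[\limsup_{q\to0}\bbP(X^q\in E_{r,s})\le\exp\left(-e^{(1-o(1))\sqrt{2\log2\cdot\log(1/s)}}\right).\]
In particular, the left-hand side vanishes faster than any power of $s$.
\item[(b)] There is no choice of time units $t_q$ and no sequence $q\to0$ along which $X^q$ converges to a wave process.
\end{enumerate}
\end{thm}

Both theorems rely on the following comparison of time scales, which is uniform in $q$.

\begin{thm}
\label{th:scales}
Let $1\le L\le1/q$ and $j=\log_2(1/(qL))$. Then
\[\log_2\frac{\trel}{T(L)}=\frac{j^2}{2}+O\big((j+2)\log(j+2)\big).\]
In particular, $\trel=\Theta(T(\lfloor1/q\rfloor))$.
\end{thm}

\subsection{Comments}
The core of the paper is Proposition~\ref{prop:main}, which states that $T(2L)\ge T(L)/(240qL)$. It gives time scale separation with $\lambda=2$ for every $\gamma<1$, and more generally whenever $qL\to0$. Its proof adapts the induction step of \cite{HM}, as we explain in Section~\ref{sec:outline}. The lower bounds in Theorems~\ref{th:tracer} and~\ref{th:scales} depend on it. Theorem~\ref{th:waves} needs only the upper bound in Theorem~\ref{th:scales} and an estimate on crossings.

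The remaining ingredients go back to earlier work. Comparing relaxation times with hitting times and capacities is due to \cite{CFM14}. The upper bounds on relaxation times use the bisection method of \cite{CMRT} and a Poincar\'e inequality of the type introduced by Martinelli and Toninelli \cite{MT}. Since we need them with absolute constants, we include the proofs. The only result we use without proof is \eqref{eq:D}.

The conjecture of Aldous and Diaconis does not fail because of a degeneracy. For $t_q=\trel$, subsequential limits of $X^q$ exist, are continuous in probability and have exponentially decaying correlations (Remark~\ref{rem:limits}). We do not know whether the limit is unique, nor whether it is Markov. We also do not address time scale separation for $1<\lambda<2$.

\subsection{Organisation of the paper}
Section~\ref{sec:outline} describes the ideas of the proofs. The bottleneck is established in Section~\ref{sec:bottleneck}, and the three theorems are derived in Section~\ref{sec:application}. The auxiliary bounds on relaxation times are gathered in Appendix~\ref{app:relaxation}, while Appendix~\ref{app:crossing} deals with crossings.

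\section{Outline of the proof}
\label{sec:outline}
Let us recall the mechanism of \cite{HM}. One surrounds a droplet by a protective frame. While the frame is intact, the bootstrap percolation closure of the configuration inside it cannot change, so a droplet stays trapped there. Whatever damages the frame must therefore do so while another droplet is present. Each time the length scale is multiplied by a constant, one thus needs one more simultaneous droplet. A union bound then turns this into a lower bound on the time.

For the East model, split $[1,2L]$ into two halves. The closure of the right half is empty if and only if that half is healthy, and this cannot change unless the last site of the left half is infected. Hence, a healthy right half can only be entered after a crossing of the left half, and an infection left in the right half is trapped until the next such crossing. Either the right half is crossed while the left one contains an infection, or the left half is crossed while the right one contains an infection. In both cases we see a crossing of length $L$ together with an independent event of probability at most $qL$.

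A union bound over configurations would lose powers of $q$, which is precisely the size of the effect we are after. We therefore run the induction on test functions instead. The rate of crossing a length $L$ is measured by a capacity $c_L$, which we never evaluate. The dichotomy above tells us how to glue two optimal functions for length $L$ into an admissible one for length $2L$, and yields $c_{2L}\le2qLc_L$.

We next turn to the tracer. Let $S(L)$ be the time it needs to spread over $[1,L]$ in the rooted process. For bounded $L$, this may exceed $T(L)$ by a factor $q^{-2}$, and such losses are what makes \eqref{eq:Blondel} imprecise. Now, the tracer can move across $[1,L]$ by steps of length at most $L/4$, each made next to an infection serving as a temporary root. Such an infection is available with probability of order $qL$, which gives, roughly,
\[S(L)\lesssim\frac{T(L)+S(L/4)}{qL}.\]
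So $S$ pays the factor $1/(qL)$ once when the length is multiplied by $4$. By the bottleneck, $T$ pays it at least twice. The initial loss is therefore forgotten, and the tracer explores a length of order $1/q$ in time $O(\trel)$. The matching upper bound on $D$ comes from a test function built out of the minimisers defining $c_L$.

Finally, a wave would cross a macroscopic gap during a short time $s$ with probability of order $s$. In the East model, the gap can be cut into many strips which are still macroscopic. Each of them is crossed with probability at most of order $\sqrt s$, whatever happens to its left, and these bounds multiply.

\section{The bottleneck for capacities}
\label{sec:bottleneck}

\subsection{Setting and preliminaries}
We set $\ell=\lfloor1/q\rfloor$ and $p_w=1-(1-q)^w$. Since $q\le1/2$,
\begin{equation}
\label{eq:elementary}
2/3\le q\ell\le1,\qquad(1-q)^\ell\ge1/4,\qquad p_w\ge\min(1,qw)/2.
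\end{equation}
For a set of sites $V$, we write $\mu_V$ and $\var_V$ for the mean and the variance with respect to the states in $V$ only. A function $f$ of the sites $[1,L]$ satisfies $\cD(f)\le\cD_L(f)=\cD_{L+1}(f)$, so
\[1=T(1)\le T(2)\le\dots\le\trel.\]

\begin{defn}[Capacity]
A function $h$ of configurations on $[1,L]$ is \emph{admissible} if $h(\varnothing)=0$ and $h(\eta)=1$ whenever $L\in\eta$. We denote by $c_L$ the minimum of $\cD_L(h)$ over admissible $h$, and by $h_L$ the minimiser.
\end{defn}

As usual, $h_L(\eta)$ is the probability that the rooted process started from $\eta$ infects $L$ before visiting $\varnothing$. In particular, $0\le h_L\le1$ and
\begin{equation}
\label{eq:mass}
\mu(h_L^2)\le p_L\le qL.
\end{equation}
The function $\one_{\{\eta\ne\varnothing\}}$ is admissible and can only be changed by legal updates at site $1$, so $c_L\le q$. The next lemma is proved in Appendix~\ref{app:relaxation}.

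\begin{lem}
\label{lem:capacity}
We have $c_LT(L+1)\le30$ for all $L\ge1$, and $c_LT(L+1)\ge1/4$ for $1\le L\le\ell$.
\end{lem}

\subsection{Doubling the length}

\begin{prop}
\label{prop:main}
For all $q\le1/2$ and $L\ge1$,
\[T(2L)\ge\frac{T(L)}{240qL}.\]
\end{prop}

The proposition follows from the inequality announced in Section~\ref{sec:outline}.

\begin{lem}
\label{lem:rec}
For all integers $a,b\ge1$, we have $c_{a+b}\le qb\,c_a+qa\,c_b$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:main}, assuming Lemma~\ref{lem:rec}]
If $2L>\ell$, then $qL>1/3$ and the result follows from $T(2L)\ge T(L)$. If $L=1$, Lemma~\ref{lem:capacity} gives $T(2)\ge1/(4c_1)\ge1/(4q)$. Otherwise, Lemmas~\ref{lem:capacity} and~\ref{lem:rec} give
\[T(2L)\ge T(2L-1)\ge\frac{1}{4c_{2L-2}}\ge\frac{1}{8qL\,c_{L-1}}\ge\frac{T(L)}{240qL}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
For $\eta\subset[1,a+b]$, let $\xi=\eta\cap[1,a]$ and $\zeta=(\eta-a)\cap[1,b]$ be its left and right parts. Set
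\[u=h_a(\xi),\qquad v=h_b(\zeta),\qquad e=\one_{\{\zeta\ne\varnothing\}},\qquad F=uv+(1-u)e.\]
Thus, when the left part is healthy, $F$ only records whether an infection is trapped on the right. If $\eta=\varnothing$, then $v=e=0$, and if $a+b\in\eta$, then $v=e=1$. Hence, $F$ is admissible. We bound $\cD_{a+b}(F)$ by distinguishing where the update occurs.

\textbf{Updates on the left.} For $x\le a$ we have $\var_x(F)=(e-v)^2\var_x(u)$. Moreover, $0\le e-v\le e$. Since $\xi$ and $\zeta$ are independent, these updates contribute
\[\mu\left((e-v)^2\right)c_a\le qb\,c_a.\]

\textbf{Updates on the right.} If $x>a+1$ and $x-1$ is infected, then $e=1$ regardless of the state of $x$, so
\[n_{x-1}\var_x(F)=u^2n_{x-1}\var_x(v).\]
If $x=a+1$ and $a$ is infected, then $u=1$ and $F=v$, so
\[n_a\var_{a+1}(F)\le u^2\var_{a+1}(v).\]
By independence and \eqref{eq:mass}, these updates contribute at most $\mu(u^2)c_b\le qa\,c_b$.
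\end{proof}

\section{Application of Proposition~\ref{prop:main}}
\label{sec:application}
We will need two upper bounds on relaxation times, proved in Appendix~\ref{app:relaxation}.

\begin{lem}
\label{lem:bisection}
For all integers $1\le w\le L$, we have $T(2L-w+1)\le6T(L)/p_w$.
\end{lem}

\begin{lem}
\label{lem:infinite}
We have $\trel\le9T(6\ell)$.
\end{lem}

\subsection{Proof of Theorem~\ref{th:scales}}
Applying Proposition~\ref{prop:main} to $2^iL$ for $0\le i<\lfloor j\rfloor$, we get
\[\frac{\trel}{T(L)}\ge\prod_{i=0}^{\lfloor j\rfloor-1}\frac{2^{j-i}}{240}\ge2^{j^2/2-8j-1}.\]

For the upper bound, let $m=\lceil j\rceil+3$ and define
\[L_0=L,\qquad w_i=\lceil L_i/m\rceil,\qquad L_{i+1}=2L_i-w_i+1.\]
Then $L_{i+1}\ge(2-1/m)L_i$, so $L_i\ge2^iL/4$ for all $i\le2m$. In particular, $L_{m+3}\ge16/q\ge6\ell$. Furthermore, for such $i$ we have $qw_i\ge2^{i-j}/(4m)$, so \eqref{eq:elementary} gives $p_{w_i}\ge\min(1,2^{i-j})/(8m)$. By Lemmas~\ref{lem:bisection} and~\ref{lem:infinite},
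\[\frac{\trel}{T(L)}\le9\prod_{i=0}^{m+2}\left(48m\max\left(1,2^{j-i}\right)\right)=2^{j^2/2+O(m\log m)}.\]
The last assertion of the theorem is the case $L=\ell$, for which $j\le1$.\qed

\subsection{Proof of Theorem~\ref{th:tracer}}

\subsubsection{Lower bound}
We work either with the process on $\bbZ$ or with a rooted process, and $\cD$ denotes the Dirichlet form of the process under consideration. Let $V$ be a finite interval and $g=(g_x)_{x\in V}$ be a family of local functions, where $x$ should be viewed as the position of the tracer. Set
\begin{align*}
\cE_V(g)&=\sum_{x\in V}\cD(g_x)+\sum_{x,x+1\in V}\mu\left(n_xn_{x+1}(g_{x+1}-g_x)^2\right),\\
\osc_V(g)&=\min_{c\in\mathbb R}\sum_{x\in V}\left(\mu(g_x)-c\right)^2.
\end{align*}
Note that $\osc_V$ is the square of a seminorm of the vector of means, and is nondecreasing in $V$. We denote by $S(L)$ the least constant such that
\[\osc_{[1,L]}(g)\le S(L)\,\cE_{[1,L]}(g)\]
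for all $g$, in the rooted process on $[1,L]$.

We begin with a crude bound. In that process, $\var(g_x)\le T(L)\cD_L(g_x)$. Integrating over the event that $x$ and $x+1$ are infected, we obtain
\begin{align*}
q^2\left(\mu(g_{x+1})-\mu(g_x)\right)^2&\le3\left(\var(g_x)+\var(g_{x+1})+\mu\left(n_xn_{x+1}(g_{x+1}-g_x)^2\right)\right)\\
&\le3T(L)\,\cE_{[1,L]}(g).
\end{align*}
Taking $c=\mu(g_1)$, we deduce that
\begin{equation}
\label{eq:crude}
S(L)\le3L^3q^{-2}T(L).
\end{equation}

The next lemma lets any infection in a window play the role of the root.

\begin{lem}
\label{lem:window}
Let $W$ and $I$ be adjacent intervals, with $W$ on the left and $|W|=w$. Let $\bar S=\max\{S(M):|I|\le M<|I|+w\}$. Then
\[\osc_I(g)\le\frac{2}{p_w}\left(\sum_{x\in I}\var(g_x)+\bar S\,\cE_{W\cup I}(g)\right).\]
\end{lem}
\begin{proof}
Let $A$ be the event that $W$ contains an infection, so that $\mu(A)=p_w$. For $a\in W$, let $A_a$ be the event that $a$ is the leftmost infection in $W$, and set $Z_a=(a,\max I]$. The event $A_a$ does not depend on the states in $Z_a$, and $|I|\le|Z_a|<|I|+w$.

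Fix a configuration $\omega\in A_a$ outside $Z_a$. Then $(g_x)_{x\in Z_a}$ becomes a family of functions for the process on $Z_a$ rooted at $a$. Denoting its energy by $\cE^\omega$, we have
\[\min_c\sum_{x\in I}\left(\mu_{Z_a}(g_x)(\omega)-c\right)^2\le\bar S\,\cE^\omega.\]
The events $A_a$ are disjoint, so $\sum_a\mu(\one_{A_a}\cE^\omega)\le\cE_{W\cup I}(g)$. Averaging over $a$ and $\omega$ and using convexity, we get
\[\min_c\sum_{x\in I}\left(\mu(g_x\mid A)-c\right)^2\le\frac{\bar S}{p_w}\,\cE_{W\cup I}(g).\]
We conclude by noting that $(\mu(g_x\mid A)-\mu(g_x))^2\le\var(g_x)/p_w$.
\end{proof}

We can now show that the factor $q^{-2}$ in \eqref{eq:crude} disappears at the equilibrium scale.

\begin{lem}
\label{lem:spread}
There exist absolute constants $\eps_0\in(0,1)$ and $C_*$ such that, whenever $qL\le\eps_0$,
\[S(L)\le\frac{C_*}{(qL)^2}\,T(L).\]
\end{lem}
\begin{proof}
We take $C_*=3\cdot12^5$ and proceed by induction on $L$.

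\textbf{Base.} For $L<12$ the result follows from \eqref{eq:crude}.

\textbf{Induction step.} Let $L\ge12$ and $w=\lfloor L/12\rfloor\ge L/24$. Set
\[\bar S=\max\{S(M):2w\le M<3w\}.\]
For $M$ in this range, $4M\le L$. The induction hypothesis and two applications of Proposition~\ref{prop:main} give
\[S(M)\le\frac{C_*}{(qM)^2}\,T(M)\le C_1C_*T(4M)\le C_1C_*T(L),\]
where $C_1=2\cdot240^2$. Thus, $\bar S\le C_1C_*T(L)$.

Cover $[1,L]$ by the intervals $(iw,(i+2)w]$, for those $i\ge0$ such that $(i+2)w<L$, followed by $(L-2w,L]$. Call them $I_0,\dots,I_k$. There are at most $24$ of them, and consecutive ones share at least $w$ sites. Let $g$ be a family of functions for the rooted process on $[1,L]$.

For $i\ge1$, we apply Lemma~\ref{lem:window} to $I_i$ and the $w$ sites preceding it. Since $p_w\ge qL/48$, we obtain
\begin{equation}
\label{eq:piece}
\osc_{I_i}(g)\le\frac{96}{qL}\left(T(L)+\bar S\right)\cE_{[1,L]}(g).
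\end{equation}
For $I_0=[1,2w]$, we fix the configuration outside $I_0$, use the definition of $S(2w)$ and average. This gives $\osc_{I_0}(g)\le S(2w)\cE_{[1,L]}(g)$, so \eqref{eq:piece} holds for $i=0$ too.

Let $b_i$ be the constant attaining the minimum in $\osc_{I_i}(g)$. Summing over $I_i\cap I_{i+1}$, we get
\[w(b_i-b_{i+1})^2\le2\osc_{I_i}(g)+2\osc_{I_{i+1}}(g).\]
Taking $c=b_0$, it follows that $\osc_{[1,L]}(g)$ is at most an absolute constant times $\sum_i\osc_{I_i}(g)$. Hence, for an absolute constant $C_2\ge1$,
\[S(L)\le\frac{C_2}{qL}\left(T(L)+\bar S\right)\le\frac{C_2(1+C_1)C_*}{qL}\,T(L).\]
This completes the induction, with $\eps_0=1/(C_2(1+C_1))$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:tracer}]
We now consider the process on $\bbZ$. Let $f$ be a local function and set $g_x=x+f\circ\vartheta^x$. Let $W$ and $I$ be adjacent intervals, both of length $w=\lfloor\eps_0/(2q)\rfloor$. By translation invariance, $\mu(g_x)=x+\mu(f)$, and
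\[\osc_I(g)=\frac{w(w^2-1)}{12},\qquad\var(g_x)\le\trel\,\cE(f),\qquad\cE_{W\cup I}(g)\le2w\,\cE(f).\]
For small $q$, we have $qw=\Theta(1)$ and $p_w=\Theta(1)$, while Lemma~\ref{lem:spread} gives $S(M)=O(\trel)$ for $w\le M<2w$. Lemma~\ref{lem:window} therefore yields
\[w^3\le O(w\trel)\,\cE(f).\]
Since $f$ is arbitrary, the result follows from \eqref{eq:D}.
\end{proof}

\subsubsection{Upper bound}
We look for $f$ such that $1+f\circ\vartheta-f$ essentially vanishes whenever the origin is infected.

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:tracer}]
For $y\in\bbZ$, let $h^{(y)}$ be the function $h_\ell$ applied to the configuration in $(y-\ell,y]$. Thus, $h^{(y)}=1$ if $y$ is infected. Fix an integer $N\ge1$ and set
\[H^k_y=\prod_{i=0}^{k-1}h^{(y-i\ell)},\qquad m_y=\sum_{k=0}^NH^k_y,\qquad f=-\sum_{y=-\ell}^{-1}m_y,\]
with $H^0_y=1$. The factors of $H^k_y$ depend on disjoint intervals, and $\mu(h_\ell^2)\le3/4$ by \eqref{eq:elementary} and \eqref{eq:mass}. Bounding the constraint at the first site of each interval by $1$, we get
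\[\mu\left((H^k_y)^2\right)\le(3/4)^k,\qquad\cD(H^k_y)\le k(3/4)^{k-1}c_\ell.\]
As $\sqrt\cD$ is a seminorm, we have $\cD(f)=O(\ell^2c_\ell)$, uniformly in $N$.

Next, $1+f\circ\vartheta-f=1-m_0+m_{-\ell}$. If $0$ is infected, then $H^k_0=H^{k-1}_{-\ell}$ for all $k\ge1$, so this quantity equals $H^N_{-\ell}$. The second term of $\cE(f)$ is therefore at most $(3/4)^N$. Letting $N\to\infty$ in \eqref{eq:D}, and using Lemma~\ref{lem:capacity} and Theorem~\ref{th:scales}, we obtain
\[D=O(\ell^2c_\ell)=O\left(\frac{\ell^2}{T(\ell)}\right)=O\left(\frac{1}{q^2\trel}\right).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:waves}}
We use the following estimate, proved in Appendix~\ref{app:crossing}.

\begin{lem}
\label{lem:crossing}
Let $1\le L\le\ell$. Consider the East process on $[1,L]$ started from $\varnothing$, in which the state of site $0$ is a prescribed piecewise constant function of time. Then the probability that $L$ is infected at some time in $[0,t]$ is at most $\sqrt{2tc_L}$.
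\end{lem}

For $0<\eps\le1/2$, set
\[K(\eps)=\sup_{q\le\eps}\frac{\trel}{T(\lfloor\eps/q\rfloor)}.\]
By Theorem~\ref{th:scales}, $K(\eps)$ is finite and
\begin{equation}
\label{eq:K}
\log K(\eps)=(1+o(1))\frac{(\log\eps)^2}{2\log2}\qquad\text{as }\eps\to0.
\end{equation}

Fix $q\le\eps\le\min(r,1/2)$ and let $L=\lfloor\eps/q\rfloor$ and $N=\lfloor r/\eps\rfloor$. On the event $\{X^q\in E_{r,s}\}$, the strips $((i-1)L,iL]$, $1\le i\le N$, are initially healthy. Moreover, each site $iL$ must be infected at some time up to $st_q$, since an initially healthy site cannot become infected before its left neighbour has been.

The trajectory of the sites up to $(i-1)L$ does not depend on the initial states, clocks or resampled values to their right. Conditionally on this trajectory, Lemma~\ref{lem:crossing} applies to the $i$-th strip. Multiplying the resulting bounds and using $c_L\le30/T(L)$, we get
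\begin{equation}
\label{eq:strips}
\bbP(X^q\in E_{r,s})\le\left(60K(\eps)\,\frac{st_q}{\trel}\right)^{\lfloor r/\eps\rfloor/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:waves}(a)]
Fix $\delta\in(0,1)$ and define $\eps$ by
\[\log(1/\eps)=(1-\delta)\sqrt{2\log2\cdot\log(1/s)}.\]
By \eqref{eq:K}, $60K(\eps)s\le e^{-2}$ for small $s$. Then \eqref{eq:strips} is at most $\exp(-\lfloor r/\eps\rfloor)$ for all $q\le\eps$. Since $\delta$ is arbitrary, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:waves}(b)]
Assume that $X^q$ converges along some sequence to a wave process $X$ with rates $G$. Choose $r>0$ such that $\rho=G([2r,\infty))>0$. Independently of $X_0$, with probability $1-e^{-\rho s}$ the origin emits a wave of length at least $2r$ before time $s$. The first such wave resamples $(0,2r]$. The subsequent evolution in this interval is autonomous and preserves the Poisson law. Therefore,
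\begin{equation}
\label{eq:linear}
\bbP(X\in E_{r,s})\ge e^{-2r}\left(1-e^{-\rho s}\right)\left(1-e^{-r}\right).
\end{equation}

Passing to a subsequence, we may assume that $t_q/\trel$ converges in $[0,\infty]$. If the limit is finite, then \eqref{eq:strips} with $\eps=\min(r/4,1/2)$ shows that $\bbP(X\in E_{r,s})\le Cs^2$ for small $s$, with $C$ independent of $s$. This contradicts \eqref{eq:linear}.

If the limit is infinite, recall that $T(L)\le\trel$ for all $L$. Thus, the covariance of the two events defining $E_{r,s}$ is at most $e^{-st_q/\trel}$ in absolute value, which tends to $0$. Hence, $\bbP(X\in E_{r,s})=e^{-2r}(1-e^{-r})$ for every $s>0$. This is impossible, as $X$ is continuous in probability.
\end{proof}

\begin{rem}
\label{rem:limits}
Let $t_q=\trel$, $q\le\eps\le1/2$ and $L=\lfloor\eps/q\rfloor$. A site $x>L$ can only be legally updated before time $t$ if $[x-L,x-1]$ is initially not healthy or is crossed. By Lemma~\ref{lem:crossing}, this has probability at most $\eps+\sqrt{2tc_L}$. Given that $x$ is updated, its states at times $0$ and $t$ differ with probability at most $2q$. Hence,
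\[\bbE\left|(X^q_0\triangle X^q_s)\cap(0,r]\right|\le2\eps+2r\left(\eps+\sqrt{60K(\eps)s}\right).\]
By stationarity and a diagonal argument over rational times, every sequence $q\to0$ has a subsequence along which $X^q$ converges to a process that is continuous in probability. Its correlations decay at least as fast as $e^{-s}$, since $T(L)\le\trel$ for all $L$.
\end{rem}

\appendix
\section{Bounds on relaxation times}
\label{app:relaxation}

\subsection{Capacity and relaxation}
The proof of the upper bound follows the coupling approach of \cite{CFM14}.

\begin{proof}[Proof of Lemma~\ref{lem:capacity}]
For the lower bound, consider the centred function $f=(1-h_L)(n_{L+1}-q)$. A legal update at $L+1$ requires $L$ to be infected, in which case $f=0$. Thus, $\cD_{L+1}(f)=q(1-q)c_L$. On the other hand, $\var(f)\ge q(1-q)(1-q)^L$, and we conclude by \eqref{eq:elementary}.

For the upper bound, let $\cL$ be the generator of the rooted process on $[1,L]$, let $\sigma$ be the first time when $L$ is infected, and let $v(\eta)=\bbE_\eta[\sigma]$. On the event $\{L\in\eta\}$, both $v$ and $1-h_L$ vanish. Outside this event, $-\cL v=1$, and $\cL h_L=0$ except at $\varnothing$. By reversibility,
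\[\mu(1-h_L)=-\mu\big((1-h_L)\cL v\big)=\mu(v\cL h_L)=v(\varnothing)\,\mu\big((1-h_L)\cL h_L\big)=v(\varnothing)c_L.\]
So, starting from $\varnothing$, we have $\sigma\le2/c_L$ with probability at least $1/2$. With probability $e^{-1}(1-e^{-1})\ge1/5$, during the next unit of time the clock of $L+1$ rings and that of $L$ does not. Since $c_L\le1$, the rooted process on $[1,L+1]$ started from $\varnothing$ makes a legal update at $L+1$ by time $t=3/c_L$ with probability at least $1/10$.

Now run this process from all initial conditions, with the same clocks and resampled values. Let $\tau_x$ be the time of the first legal update at $x$ in the copy started from $\varnothing$. We claim that all copies agree on $[1,x]$ from time $\tau_x$ on. This is clear for $x=1$. For $x>1$, we have $\tau_x>\tau_{x-1}$, because in that copy $x-1$ is healthy before $\tau_{x-1}$. By induction, from $\tau_{x-1}$ on all copies have the same legal updates at $x$, which proves the claim.

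Thus, all copies have coalesced by time $t$ with probability at least $1/10$. Applying this to the maximiser and the minimiser of an eigenfunction with eigenvalue $-1/T(L+1)$, we get $e^{-t/T(L+1)}\le9/10$. Hence, $T(L+1)\le10t=30/c_L$.
\end{proof}

\subsection{Block estimates}
Let $W$ and $I$ be adjacent intervals, with $W$ on the left, and let $A$ be the event that $W$ contains an infection. Then
\begin{equation}
\label{eq:block}
\mu\left(\one_A\var_I(f)\right)\le T(|W|+|I|-1)\sum_{x\in W\cup I}\mu\left(n_{x-1}\var_x(f)\right).
\end{equation}
Indeed, with $A_a$ and $Z_a$ as in the proof of Lemma~\ref{lem:window}, we have $\mu(\one_{A_a}\var_I(f))\le\mu(\one_{A_a}\var_{Z_a}(f))$. It then suffices to apply the Poincar\'e inequality for the process on $Z_a$ rooted at $a$ and to sum over $a$.

\begin{proof}[Proof of Lemma~\ref{lem:bisection}]
Let $V=[1,L]$, $W=(L-w,L]$ and $I=(L,2L-w+1]$, and let $f$ be a function of the sites $V\cup I$. Then $\var(f)=\mu(\var_V(f))+\var(\mu_V(f))$. Writing $\mu_V(f)=f-(f-\mu_V(f))$, we get
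\[p_w\var(\mu_V(f))=\mu\left(\one_A\var_I(\mu_V(f))\right)\le2\mu\left(\one_A\var_I(f)\right)+2\mu\left(\var_V(f)\right).\]
Consequently,
\[\var(f)\le\frac{3}{p_w}\,\mu\left(\var_V(f)+\one_A\var_I(f)\right)\le\frac{6T(L)}{p_w}\,\cD_{2L-w+1}(f),\]
by the definition of $T(L)$ and \eqref{eq:block}, since $|W|+|I|-1=L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:infinite}]
Partition $\bbZ$ into consecutive intervals $(B_i)_{i\in\bbZ}$ of length $3\ell$. Write $\mu_i$ for the average over $B_i$, $\mu_{<i}$ for the average over all preceding intervals, and $\|\cdot\|$ for the norm of $L^2(\mu)$. Let $A^i$ be the event that $B_{i-1}$ contains an infection. By \eqref{eq:elementary}, its complement has probability $\delta\le e^{-2}$.

For a local function $f$, set $\Delta_i=f-\mu_i(f)$ and $d_i=\mu_{<i}(\Delta_i)$. The $d_i$ are martingale increments, so $\var(f)=\sum_i\|d_i\|^2$. Moreover,
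\[\mu_{<i-1}(\Delta_i)=d_i+d_{i-1}-\mu_i(d_{i-1}),\]
and $d_i$ does not depend on the states in $B_{i-1}$. Splitting according to whether $A^i$ occurs, we get
\[d_i=\mu_{<i}\left(\one_{A^i}\Delta_i\right)+\delta d_i+\mu_{i-1}\big((1-\one_{A^i})(d_{i-1}-\mu_i(d_{i-1}))\big).\]
By the Cauchy--Schwarz inequality,
\[(1-\delta)\|d_i\|\le\|\one_{A^i}\Delta_i\|+\sqrt\delta\,\|d_{i-1}\|.\]
Taking the $\ell^2(\bbZ)$ norm in $i$ and using \eqref{eq:block}, we obtain
\[\left(1-\delta-\sqrt\delta\right)^2\var(f)\le\sum_i\mu\left(\one_{A^i}\var_{B_i}(f)\right)\le2T(6\ell)\,\cD(f).\]
Since $(1-e^{-2}-e^{-1})^2>2/9$, the proof is complete.
\end{proof}

\section{Bound on crossing}
\label{app:crossing}
\begin{proof}[Proof of Lemma~\ref{lem:crossing}]
Let $\cL^s$ be the generator at time $s$. Whatever the state of site $0$, it is reversible with respect to $\mu$, and its Dirichlet form $\cD^s$ is at most $\cD_L$. We also write $\cD^s(\cdot,\cdot)$ for the associated bilinear form.

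Let $\sigma$ be the first time when $L$ is infected and set
\[u_s(\eta)=\frac{\bbP(\eta(s)=\eta,\ \sigma>s)}{\mu(\eta)}.\]
Then $u_s=0$ on $\{L\in\eta\}$ and, by reversibility, $\partial_su_s=\cL^su_s$ elsewhere. Hence, $\partial_s\mu(u_s^2)=-2\cD^s(u_s)$. Since $\mu(u_0^2)=(1-q)^{-L}\le4$, we get
\[\int_0^t\cD^s(u_s)\,\mathrm ds\le2.\]
The function $\psi=1-h_L$ also vanishes on $\{L\in\eta\}$, so $\partial_s\mu(u_s\psi)=-\cD^s(u_s,\psi)$. Furthermore, $\psi\le1$, $\mu(u_0\psi)=\psi(\varnothing)=1$ and $\cD^s(\psi)\le c_L$. By the Cauchy--Schwarz inequality,
\[\bbP(\sigma\le t)=1-\mu(u_t)\le1-\mu(u_t\psi)=\int_0^t\cD^s(u_s,\psi)\,\mathrm ds\le\sqrt{2tc_L}.\qedhere\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} D.~Aldous and P.~Diaconis, \emph{The asymmetric one-dimensional constrained Ising model: rigorous results}, J. Stat. Phys. \textbf{107} (2002), 945--975.

\bibitem{BHM} L.~Bartholdi, I.~Hartarsky and I.~Mitrofanov, \emph{Super-Arrhenius relaxation of the triangular plaquette model in any dimension} (2026), arXiv:2606.16259.

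\bibitem{Bl} O.~Blondel, \emph{Tracer diffusion at low temperature in kinetically constrained models}, Ann. Appl. Probab. \textbf{25} (2015), 1079--1107.

\bibitem{BT} O.~Blondel and C.~Toninelli, \emph{Is there a fractional breakdown of the Stokes--Einstein relation in kinetically constrained models at low temperature?}, Europhys. Lett. \textbf{107} (2014), 26005.

\bibitem{CMRT} N.~Cancrini, F.~Martinelli, C.~Roberto and C.~Toninelli, \emph{Kinetically constrained spin models}, Probab. Theory Related Fields \textbf{140} (2008), 459--504.

\bibitem{CFM14} P.~Chleboun, A.~Faggionato and F.~Martinelli, \emph{Time scale separation and dynamic heterogeneity in the low temperature East model}, Comm. Math. Phys. \textbf{328} (2014), 955--993.

\bibitem{CFM16} P.~Chleboun, A.~Faggionato and F.~Martinelli, \emph{Relaxation to equilibrium of generalized East processes on $\bbZ^d$: renormalization group analysis and energy-entropy competition}, Ann. Probab. \textbf{44} (2016), 1817--1863.

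\bibitem{CDG} F.~Chung, P.~Diaconis and R.~Graham, \emph{Combinatorics for the East model}, Adv. Appl. Math. \textbf{27} (2001), 192--206.

\bibitem{HM} I.~Hartarsky and L.~Mar\^ech\'e, \emph{Refined universality for critical KCM: lower bounds}, Combin. Probab. Comput. \textbf{31} (2022), 879--906.

\bibitem{HT} I.~Hartarsky and C.~Toninelli, \emph{Kinetically constrained models}, SpringerBriefs in Mathematical Physics, vol.~53, Springer, arXiv:2412.13634.

\bibitem{JE} J.~J\"ackle and S.~Eisinger, \emph{A hierarchically constrained kinetic Ising model}, Z. Phys. B \textbf{84} (1991), 115--124.

\bibitem{JGC} Y.~Jung, J.~P.~Garrahan and D.~Chandler, \emph{Excitation lines and the breakdown of Stokes--Einstein relations in supercooled liquids}, Phys. Rev. E \textbf{69} (2004), 061205.

\bibitem{Ma} L.~Mar\^ech\'e, \emph{Combinatorics for general kinetically constrained spin models}, SIAM J. Discrete Math. \textbf{34} (2020), 370--384.

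\bibitem{MT} F.~Martinelli and C.~Toninelli, \emph{Towards a universality picture for the relaxation to equilibrium of kinetically constrained models}, Ann. Probab. \textbf{47} (2019), 324--361.

\bibitem{SE} P.~Sollich and M.~R.~Evans, \emph{Glassy time-scale divergence and anomalous coarsening in a kinetically constrained spin chain}, Phys. Rev. Lett. \textbf{83} (1999), 3238--3241.
\end{thebibliography}
\end{document}
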